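\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Completely Integrable Bose-Einstein Condensate Dynamics: A Classification in Two and Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
The widths of a harmonically trapped Bose-Einstein condensate obey a nonlinear Hamiltonian system, both in the Gaussian approximation and in the Thomas-Fermi limit. All integrable cases of this system are determined in two and three dimensions, for arbitrary analytic time-dependence of the trap frequencies and of the nonzero coupling. Two independent meromorphic invariants in involution exist if and only if the trap is planar and isotropic and the coupling is constant, which is the known Ermakov case. In all other cases the algebraic invariants are listed completely. Consequences for collapse are derived.
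\end{abstract}

{\it PACS numbers: 03.75.Kk, 05.45.-a, 02.30.Ik}

\section{Introduction}

We study the ordinary differential equations for the widths of a harmonically trapped Bose-Einstein condensate. They follow from the Gross-Pitaevskii equation through a Gaussian {\it ansatz} \cite{PG} or, in the Thomas-Fermi limit, through a scaling transformation \cite{CD,KSS}. Haas \cite{Haas} showed that for a planar isotropic trap with time-dependent frequency they form a completely integrable Ermakov system, and used the sign of the Ermakov invariant to analyze collapse. He left open the extension to three dimensions. The purpose of this work is to decide integrability in two and three dimensions, for all traps and all couplings, static or not.

Earlier positive results rest on scale symmetry, whose role for planar condensates was pointed out in \cite{PR}. Integrable Ermakov reductions are known for elliptic optical beams \cite{Gon}, for spiraling elliptic solitons \cite{Des}, and for modulated models and their condensate analogues \cite{RMA}. A quadratic invariant is also known for scale-invariant driving in any dimension \cite{LL,DJC}. In the opposite direction, irregular motion has been found numerically in three-dimensional anisotropic traps \cite{KSS,Sal}, although some traps appear regular \cite{Sal}. We know of no proof of non-integrability for these equations, and of no classification of their invariants.

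The usual tools do not apply directly. The theories of Ziglin \cite{Zig} and of Morales and Ramis \cite{MR} start from a particular solution, and none is at hand for a general time-dependent trap. Even the trap-free potential $1/(\alpha_1\alpha_2\alpha_3)$ passes the first-order Morales-Ramis test on its rectilinear solution: the degree is $k=-3$ and the transverse eigenvalue is $-1=n+kn(n-1)/2$ with $n=2$. Criteria based on residues of a perturbation in complex time go back to Kozlov \cite{Koz} and were developed by Yagasaki \cite{Yag}. They concern invariants that depend analytically or meromorphically on a small parameter, whereas here all parameters are fixed. We use such residues for large orbits, and remove the need for any control of the invariants at infinity by passing to an invariant measure on a bundle of planes. This use of measures on projective spaces is borrowed from Furstenberg \cite{Fur}.

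Section 2 introduces the equations and Section 3 states the two classification theorems. Their physical meaning is discussed in Section 4, and the proofs occupy Section 5. Section 6 treats particular traps and Section 7 concludes.

\section{Bose-Einstein Condensates as Hamiltonian Systems}

In $d=2$ or $d=3$ dimensions, and with $\hbar=m=1$, the Gross-Pitaevskii equation reads
\begin{equation}
i\frac{\partial\psi}{\partial t}=-\frac12\nabla^2\psi+\frac12\sum_{j=1}^d w_j(t)x_j^2\,\psi+U_0(t)|\psi|^2\psi \,,
\end{equation}
where $w_j=\omega_j^2$ are the squared frequencies. Take a trial function proportional to $\exp\sum_j(-x_j^2/2\alpha_j^2+i\beta_jx_j^2)$ and normalized to $N$ particles. The variational principle gives \cite{PG} $\beta_j=\dot\alpha_j/2\alpha_j$ and
\begin{equation}\label{sys}
\ddot\alpha_j+w_j(t)\alpha_j=\frac{c_j}{\alpha_j^3}+\frac{g(t)}{\alpha_jA}\,,\qquad A=\alpha_1\cdots\alpha_d \,,
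\end{equation}
with $c_j=1$ and $g=NU_0/(2\pi)^{d/2}$. The Thomas-Fermi scaling equations \cite{CD,KSS} take the same form with $c_j=0$, after a constant rescaling of each width. We therefore allow arbitrary constants $c_j$. The Hamiltonian is
\begin{equation}
H=\frac12\sum_j\Bigl(p_j^2+w_j\alpha_j^2+\frac{c_j}{\alpha_j^2}\Bigr)+\frac{g}{A}\,.
\end{equation}

We assume that $w_j$ and $g$ are holomorphic in a disc $\Delta$ centered at a real time, that they are real for real $t$, and that $g\not\equiv0$. The disc may be arbitrarily small. The complex phase space is
\[
\Gamma=\{(\alpha,p)\in\mathbb C^{2d}:A\ne0\}\,.
\]
An {\it invariant} is a meromorphic function $F$ on $\Delta\times\Gamma$ with $\partial_tF+\{F,H\}=0$. Essential singularities at infinity and at $A=0$ are allowed. An invariant is {\it rational} if it is rational in $(\alpha,p)$, with coefficients meromorphic in $t$. Independence and involution refer to the variables $(\alpha,p)$ at fixed $t$, and both properties are carried from one time to another by the flow. Complete integrability means the existence of $d$ independent invariants in involution.

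\section{Symmetries and Invariants}

For any function $a(t)$, let
\begin{equation}
J_a=aH-\frac{\dot a}{2}\sum_j\alpha_jp_j+\frac{\ddot a}{4}\sum_j\alpha_j^2 \,.
\end{equation}
From (\ref{sys}) we have the virial identity
\begin{equation}\label{vir}
\frac{d}{dt}\sum_j\alpha_jp_j=2H-2\sum_jw_j\alpha_j^2+(d-2)\frac gA \,,
\end{equation}
and hence
\[
\frac{dJ_a}{dt}=\frac14\sum_j(\dddot a+4w_j\dot a+2\dot w_ja)\alpha_j^2+\frac{2a\dot g-(d-2)\dot ag}{2A}\,.
\]
Thus $J_a$ is an invariant precisely when
\begin{equation}\label{cond}
\dddot a+4w_j\dot a+2\dot w_ja=0\quad(j=1,\dots,d)\,,\qquad 2a\dot g=(d-2)\dot ag \,.
\end{equation}
This is the known invariant of scale-invariant driving \cite{LL,DJC}.

We call the {\it Ermakov case} the one in which
\begin{equation}\label{erm}
d=2\,,\qquad w_1\equiv w_2\,,\qquad \dot g\equiv0 \,.
\end{equation}
Here (\ref{cond}) has three linearly independent solutions. Each nonzero $J_a$ is independent of, and in involution with, the Ermakov invariant
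\begin{equation}
K=\frac12(\alpha_1p_2-\alpha_2p_1)^2+(\alpha_1^2+\alpha_2^2)\Bigl(\frac{c_1}{2\alpha_1^2}+\frac{c_2}{2\alpha_2^2}+\frac gA\Bigr).
\end{equation}
For $c_j=1$ this is the integrable system of \cite{Haas}. Our results say that these constructions cannot be extended.

\begin{theorem}
For $d=2$ or $d=3$, system (\ref{sys}) has two independent invariants in involution if and only if (\ref{erm}) holds. In particular, it is completely integrable if and only if (\ref{erm}) holds.
\end{theorem}

\begin{theorem}
Let $d=2$ or $d=3$, and suppose that (\ref{erm}) fails. If (\ref{cond}) has a nonzero solution $a$, then $a$ is unique up to a constant factor, and every rational invariant is functionally dependent on $J_a$. If (\ref{cond}) has no nonzero solution, every rational invariant is constant.
\end{theorem}

Theorem 2 extends to invariants that are algebraic in $(\alpha,p)$. Indeed, differentiating the monic minimal polynomial of such an invariant along the flow shows that its coefficients are rational invariants.

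\section{Physical Interpretation}

Theorem 1 answers the question about three dimensions. The system is never completely integrable there, however weak the coupling and however symmetric the trap. In two dimensions, any anisotropy of the trap or any modulation of the coupling destroys integrability. These conclusions hold with or without the quantum pressure terms $c_j/\alpha_j^3$.

Theorem 2 identifies the protocols that retain one conservation law. With $a=\rho^2$, conditions (\ref{cond}) integrate to
\begin{equation}\label{pin}
\ddot\rho+w_j(t)\rho=\frac{k_j}{\rho^3}\quad(j=1,\dots,d)\,,\qquad g=g_0\,\rho^{d-2}\,,
\end{equation}
with constants $k_j$ and $g_0$. A single function must therefore solve a Pinney equation for every axis. For $d=3$ the criterion is that all the quantities $g^3(\ddot g+w_jg)$ be constant. In particular, a three-dimensional condensate with constant coupling has a nonconstant algebraic invariant only when the trap is static.

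We turn to collapse. For static parameters, $H$ is an invariant in involution with every time-independent invariant $F$. Outside the Ermakov case, Theorem 1 gives $dF\wedge dH=0$. Each complex energy level is connected, since it projects openly onto $(\mathbb C\setminus\{0\})^d$ with connected quadrics as fibres. Near a regular point of any level we have $F=f(H)$ with $f$ meromorphic, and connectedness extends this identity to all of $\Gamma$. So $F$ is a function of the energy.

It follows that in three dimensions {\it no criterion based on the value of a time-independent invariant can decide collapse}, in contrast with the criterion $K\le0$ of \cite{Haas}. To see this, take $c_j=1$, constant $w_j>0$ and a small constant $g<0$. The nondegenerate minimum of the potential at $g=0$ persists, and gives an equilibrium of some energy $H_0$. On the same energy level, (\ref{vir}) and the inequality of the means give
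\[
\ddot Q\le 2H_0-|g|\,(2Q/3)^{-3/2}\,,\qquad Q=\frac12\sum_j\alpha_j^2 \,.
\]
The potential tends to $-\infty$ as $\alpha_1=\alpha_2=\alpha_3\to0$. We can therefore choose data of energy $H_0$ with $\dot Q<0$ and with $Q$ so small that the right-hand side is negative. Then $Q$ is decreasing and concave, so the solution ends in finite time. This requires the smallest width to come arbitrarily close to zero. The collapsing solution and the equilibrium have the same energy, and no time-independent invariant separates them.

\section{Analysis of the System}

The ``if'' part of Theorem 1 was recalled in Section 3. From now on we assume that (\ref{erm}) fails.

\subsection{Continuation in Complex Time}

The substitution $\alpha=y/\varepsilon$, with $\varepsilon>0$, turns (\ref{sys}) into
\begin{equation}\label{scaled}
\ddot y_j+w_jy_j=\kappa\,\frac{c_j}{y_j^3}+\eta\,\frac{g}{y_j\,y_1\cdots y_d}\,,\qquad\kappa=\varepsilon^4,\quad\eta=\varepsilon^{d+2}.
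\end{equation}
Let $S_j(\cdot,t')$ be the solution of $\ddot y+w_jy=0$ that vanishes at $t'$ with unit derivative. It is antisymmetric in its two arguments, and
\begin{equation}\label{S}
S_j(t,t')=(t-t')\Bigl[1-\frac16\,w_j\Bigl(\frac{t+t'}2\Bigr)(t-t')^2+O\bigl((t-t')^4\bigr)\Bigr].
\end{equation}
Choose a real $t_0\in\Delta$ with $g(t_0)\neq0$. If $d=2$, require also $\dot g(t_0)\ne0$ when $g$ is not constant, and $w_1(t_0)\ne w_2(t_0)$ when it is. Shrink $\Delta$ to a disc centered at $t_0$ on which $g$ and all $S_j(t,t')/(t-t')$ have no zeros. Fix a smaller concentric disc $\Delta'$ and a base time $t_*\in\Delta\setminus\Delta'$.

Consider the solutions $y_j=v_jS_j(\cdot,t_j)$ of the linear problem, where $v_j\ne0$ and the $t_j\in\Delta'$ are distinct. The only zero of $y_j$ in $\Delta$ is $t_j$. The data $z=(y,\dot y)$ of these solutions at time $t_*$ fill an open set $\Omega$, on which $(t_j,v_j)$ are coordinates. Put
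\[
E_j=v_j^2/2\,,\qquad u_j=1/E_j\,,\qquad W=1/(v_1\cdots v_d)\,.
\]
Evaluating $dy_j\wedge d\dot y_j$ at time $t_j$ gives $dE_j\wedge dt_j$. The symplectic form is therefore $\omega=\sum dE_j\wedge dt_j$, and the Hamiltonian vector field $X_R$ acts by
\[
X_Rf=\{f,R\}=\sum_j(f_{E_j}R_{t_j}-f_{t_j}R_{E_j})\,.
\]
The residue of $g/(y_1\cdots y_d)$ at $t=t_j$ is
\begin{equation}\label{R}
R_j=Wr_j\,,\qquad r_j=\frac{g(t_j)}{\prod_{k\ne j}S_k(t_j,t_k)}\,.
\end{equation}

\begin{lemma}
Near each point of $\Omega$, and for small $\varepsilon$, there are holomorphic symplectic maps
\begin{equation}\label{Phi}
\Phi_j=\mathrm{id}+2\pi i\,\eta\,X_{R_j}+o(\eta)\,,\qquad j=1,\dots,d\,,
\end{equation}
that preserve $z\mapsto F(t_*,z/\varepsilon)$ for every invariant $F$. The expansion is locally uniform, together with its derivatives.
\end{lemma}

\begin{proof}
Take a loop in $\Delta$, based at $t_*$, that avoids $t_1,\dots,t_d$ and winds once around $t_j$ and not around the others. The linear solution has no zeros on the loop. For nearby data and small independent parameters $\kappa,\eta$, the solution of (\ref{scaled}) can therefore be continued along it. The return map $\Phi_j$ is symplectic and holomorphic in $(z,\kappa,\eta)$. For the values of $\kappa,\eta$ in (\ref{scaled}) it preserves every rescaled invariant, because invariants are single valued.

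If $\eta=0$, each $y_k^2$ solves the linear equation $\dddot Y+4w_k\dot Y+2\dot w_kY=0$, and so is single valued. Thus $y_k$ returns to $\pm y_k$, and the sign is positive by continuity in $\kappa$. Hence $\Phi_j$ is the identity for $\eta=0$. By variation of constants, $\partial_\eta\Phi_j$ at $\kappa=\eta=0$ is the Hamiltonian vector field of $\oint g\,dt/(y_1\cdots y_d)=2\pi iR_j$. This proves (\ref{Phi}), and Cauchy's estimates give the statement about derivatives.
\end{proof}

For $d=2$, formula (\ref{S}) gives, with $\delta=t_1-t_2$,
\begin{equation}\label{sum}
r_1+r_2=\dot g(t_1)+O(\delta)\,,\qquad r_1+r_2=\frac g6\,(w_2-w_1)(t_1)\,\delta+O(\delta^2)\ \text{ if }\dot g\equiv0\,.
\end{equation}

\subsection{An Invariant Measure}

A meromorphic invariant need not have any limit as $\varepsilon\to0$. We follow instead the directions of its Hamiltonian vector field, which lie in a compact set.

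Over an open set of phase space, consider the bundle whose fibre at $z$ is the compact manifold of complex isotropic $2$-planes $\Pi$ in the tangent space. A positive measure $\mu$ on this bundle is {\it admissible} if it projects to the Liouville volume $|\omega^d|^2$. Since the fibres are compact, any sequence of admissible measures has a subsequence that converges weakly to an admissible measure. The support of an admissible measure meets every fibre.

For holomorphic $R$, let $V_R$ be the real vector field that generates the flow of $X_R$ in real time. It preserves volume and has a natural lift $\widetilde V_R$ to the bundle. We say that $R$ {\it preserves} $\mu$ if $\int\widetilde V_R\phi\,d\mu=0$ for all smooth compactly supported $\phi$. Equivalently, $\mu$ is invariant under the local flow of $\widetilde V_R$. The functions that preserve $\mu$ form a real Lie algebra under the Poisson bracket.

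\begin{lemma}
Suppose that there are two independent invariants in involution. Then, over the set of all $(t,v)\in\mathbb C^{2d}$ with distinct $t_j$ and nonzero $v_j$, there is an admissible measure preserved by $iP$ and $iR$, where
\begin{align*}
&\text{\rm(a)}\ \ P=W,\quad R=\frac{W}{t_1-t_2}&&\text{if }d=2,\ \dot g\not\equiv0\,;\\
&\text{\rm(b)}\ \ P=W(t_1-t_2),\quad R=\frac{W}{t_1-t_2}&&\text{if }d=2,\ \dot g\equiv0\,;\\
&\text{\rm(c)}\ \ P=\frac{W}{(t_1-t_2)(t_1-t_3)},\quad R=\frac{W}{(t_2-t_1)(t_2-t_3)}&&\text{if }d=3\,.
\end{align*}
\end{lemma}

\begin{proof}
Let $F_1,F_2$ be the invariants. Outside a proper analytic subset of $\Omega$, the Hamiltonian vector fields of $F_1(t_*,z/\varepsilon)$ and $F_2(t_*,z/\varepsilon)$ span an isotropic plane $\Pi_\varepsilon(z)$. Let $\mu_\varepsilon$ be the image of the Liouville volume under $z\mapsto(z,\Pi_\varepsilon(z))$.

By Lemma 1, the lift $\widetilde\Phi_j$ preserves $\mu_\varepsilon$. Hence, for $\phi$ supported over a small ball,
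\[
\int\frac{\phi\circ\widetilde\Phi_j-\phi}{2\pi\eta}\,d\mu_\varepsilon=0 \,.
\]
The integrand tends uniformly to $\widetilde V_{iR_j}\phi$, and its support stays in a fixed compact set. A weak limit of the $\mu_\varepsilon$ as $\varepsilon\to0$ is thus an admissible measure over $\Omega$ preserved by all $iR_j$.

Next replace $t_j$ by $t_0+\lambda t_j$, with $\lambda>0$, keeping $v_j$ fixed. This multiplies $\omega$ by a positive constant, so the rescaled measure is admissible after normalization. As $\lambda\to0$, the rescaled domains exhaust the set in the statement. By (\ref{S}), (\ref{R}) and (\ref{sum}), suitable real multiples of the pair $(R_1+R_2,R_1)$ converge locally uniformly to $(P,R)$ in cases (a) and (b). The same holds for the pair $(R_1,R_2)$ in case (c). A second weak limit gives the required measure.
\end{proof}

\subsection{The Effect of a Singularity}

The flow of $P$ will carry points into a singularity of $R$. This restricts the planes on which the measure can live.

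\begin{lemma}
Let $iP$ and $iR$ preserve an admissible measure $\mu$. Suppose that some nonempty open set has holomorphic coordinates $(s,\zeta)$ in which $X_P=\partial_s$, $0<|s|<s_0/2$, and $R$ is a branch of
\[
s^{-\gamma}\chi(s^{1/3},\zeta)\,,\qquad\gamma>0\,.
\]
Here $\chi$ is holomorphic for all values of its first argument of modulus less than $s_0^{1/3}$, and $\chi(0,\zeta)\ne0$. Let $\mathcal M$ consist of $s$ and all functions obtained from $s$ by repeated application of $X_P$ and $X_R$. Then, over some nonempty open set $U$, every plane in the support of $\mu$ is annihilated by $df$ for all $f\in\mathcal M$.
\end{lemma}

\begin{proof}
The functions $R^{(k)}=i^{k+1}\partial_s^kR$, $k\geq 0$, are iterated brackets of $iR$ with $iP$, so they preserve $\mu$. Fix $z$ with $\mathrm{Re}\,s(z)\ne0$, and put $\sigma=s-s(z)$. All jets below are holomorphic $2$-jets at $z$, modulo constants.

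We claim that the jet of $\sigma^2$ lies in the real span of the jets of the $R^{(k)}$. Every real linear functional on jets has the form $\mathrm{Re}\,\Lambda$ with $\Lambda$ complex linear. Suppose that $\mathrm{Re}\,\Lambda$ vanishes on that span, and set
\[
M(\tau)=\Lambda\bigl[\,iR(s+i\tau,\zeta)\,\bigr].
\]
The Taylor coefficients of $M$ at $0$ are the imaginary numbers $\Lambda[R^{(k)}]/k!$. Hence $M(\tau)=-\overline{M(\bar\tau)}$ near $0$. The function $M$ is holomorphic in the disc $|\tau|<s_0/2$, slit from the nonreal point $\tau_0=is(z)$ vertically away from the real axis. It is regular at $\bar\tau_0$, so the reflection identity shows that it is bounded near $\tau_0$. On the other hand, as $\tau\to\tau_0$,
\[
M(\tau)=\Bigl(\frac i2\gamma(\gamma+1)\,\chi(0,\zeta(z))\,\Lambda[\sigma^2]+o(1)\Bigr)\bigl(s(z)+i\tau\bigr)^{-\gamma-2}.
\]
Thus $\Lambda[\sigma^2]=0$, and the claim follows.

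On a small open set $U$ where the real span has constant dimension, there are therefore finitely many smooth real functions $f_k$ such that $\sum f_k(z)R^{(k)}$ has the jet of $\sigma^2$ at each $z\in U$. Write $V_k=V_{R^{(k)}}$. Since $\sigma^2$ has no linear part, $\sum f_kV_k=0$. The $V_k$ are divergence free, so also $\sum V_kf_k=0$. For $Y=\sum f_k\widetilde V_k$ we obtain
\[
\int Y\phi\,d\mu=\sum_k\int\widetilde V_k(f_k\phi)\,d\mu-\int\Bigl(\sum_kV_kf_k\Bigr)\phi\,d\mu=0 \,.
\]
The field $Y$ is tangent to the fibres. On the fibre over $z$, its flow is induced by the linearized flow of $\sigma^2$, which is the shear
\[
\nu\mapsto\nu+2\tau\,ds(\nu)\,X_s \,,\qquad \tau\in\mathbb R\,.
\]
The Pl\"ucker coordinates of a sheared plane are polynomials in $\tau$, so every orbit converges as $\tau\to\infty$. By the Poincar\'e recurrence theorem, applied over compact subsets of $U$, almost every plane $\Pi$ is fixed by the shear. If such a plane contained $\nu$ with $ds(\nu)\ne0$, it would also contain $X_s$. This contradicts isotropy, because $\omega(X_s,\nu)=\pm ds(\nu)$. Hence $ds$ vanishes on almost all planes, and by continuity on all planes in the support.

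Finally, the support is invariant under the lifted flows of $iP$ and $iR$. If $df$ vanishes on the support, so do the differentials of $f$ composed with these flows. Differentiating in the flow time shows that $d(X_Pf)$ and $d(X_Rf)$ vanish there too.
\end{proof}

\subsection{Proof of Theorem 1}

Suppose that two independent invariants in involution exist, and take $\mu$, $P$ and $R$ from Lemma 2. In each case we choose $s$ with $\{s,P\}=1$ and write $D=\{s,\cdot\}$. Then $Ds=0$, $DP=1$, and $D$ commutes with $X_P$.

For $d=2$, an isotropic $2$-plane is Lagrangian. If it is annihilated by $ds$ and $d(DR)$, it contains both corresponding Hamiltonian vector fields. Lemma 3 would then give $D^2R=0$ on $U$. So for $d=2$ it suffices to verify the hypothesis of Lemma 3 and to show that $D^2R\not\equiv0$.

One computation will be used twice. For two indices $k\neq l$, put
\[
L=\partial_{E_k}-\partial_{E_l}\,,\qquad m=u_k-u_l\,,\qquad q=u_k^2+u_l^2 \,.
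\]
Then $Lm=-q$, $Lq=-2(u_k^3-u_l^3)$ and $LP=-Pm/2$. Suppose that $D$ acts as $-(2/Pm)L$, and that $b=C/m$ with $C\ne0$ and $LC=0$. Then
\begin{equation}\label{Theta}
Db=-\frac{2Cq}{Pm^3}\,,\qquad\Theta:=\frac{b\,D^2b}{(Db)^2}=3+\frac{m^2}{2q}-\frac{2m(u_k^3-u_l^3)}{q^2}\,.
\end{equation}
The function $\Theta$ depends only on $u_l/u_k$. It is not constant, since it tends to $3$ as $u_l/u_k\to1$ and to $3/2$ as $u_l/u_k\to0$.

\medskip\noindent{\it Case (a).} Take $(k,l)=(1,2)$. The flow of $P=W$ keeps $E_1,E_2$ fixed and changes $t_1-t_2$ at the rate $Pm/2$. With $s=2(t_1-t_2)/(Pm)$ we have $R=b/s$, where $b=2/m$. Lemma 3 applies near $s=0$ with $\gamma=1$. On functions of $E_1,E_2$ we have $D=-(2/Pm)L$. Thus $D^2R=D^2b/s\not\equiv0$ by (\ref{Theta}).

\medskip\noindent{\it Case (b).} Now $X_PE_1=W=-X_PE_2$, so $e=E_1+E_2$ is constant along the flow. Take
\[
s=\int_0^{v_1}x^2\sqrt{2e-x^2}\,dx\,,
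\]
with the branch of the root determined by $v_2$. Then $\{s,P\}=1$, and for small $v_1$ the variable $v_1$ is a holomorphic function of $(s^{1/3},e)$ with a simple zero at $s^{1/3}=0$. We use $e$ and $P$ among the coordinates $\zeta$. Since
\[
R=\frac{W^2}{P}=\frac1{P\,v_1^2\,(2e-v_1^2)}\,,
\]
Lemma 3 applies with $\gamma=2/3$. The functions $s$ and $W$ depend only on $v_1,v_2$, so $DW=0$. Hence $D^2R=2W^2/P^3\ne0$.

\medskip\noindent{\it Case (c).} Take $(k,l)=(2,3)$, and work near a generic point of the hypersurface $\Sigma=\{t_2=t_3\}$. There $P$ is holomorphic and $X_P(t_2-t_3)=Pm/2\ne0$. Let $s$ be the flow time of $X_P$ measured from $\Sigma$. We identify functions on $\Sigma$ with their extensions constant along this flow. On such functions $D$ acts as $-(2/Pm)L$.

To expand $R=-P(t_1-t_3)/(t_2-t_3)$ in powers of $s$, let a prime denote the derivative along the flow with respect to $Ps/2$. Then $t_j'=u_j$ and $E_j'=2\,\partial_{t_j}\log P$. On $\Sigma$, with $\ell=t_1-t_3$, this gives $u_2'=-2u_2^2/\ell$ and $u_3'=-2u_3^2/\ell$. Therefore
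\[
(t_2-t_3)'=m\,,\quad(t_2-t_3)''=-\frac{2m(u_2+u_3)}{\ell}\,,\quad(t_1-t_3)'=u_1-u_3\,,
\]
and
\begin{equation}
R=\frac{b_{-1}}{s}+b_0+O(s)\,,\qquad b_{-1}=-\frac{2\ell}{m}\,,\qquad b_0=-\frac{P(u_1+u_2)}{m}\,.
\end{equation}
Lemma 3 applies with $\gamma=1$.

We show that the differentials of $\mathcal M$ have generic rank at least four. Let $\mathcal F$ be the field of meromorphic functions whose differentials are linear combinations of those of $\mathcal M$, with meromorphic coefficients. It contains $s$ and is stable under $X_P$ and $X_R$.

If $f=\sum s^nf_n(\zeta)$ belongs to $\mathcal F$, then so does each $f_n$. Indeed, let $\Xi$ be the exterior product of a maximal independent set of differentials from $\mathcal M$. Stability under $X_P=\partial_s$ shows that $\partial_s\Xi$ is proportional to $\Xi$. After division by one of its nonzero components, $\Xi$ is independent of $s$. Since $ds\wedge\Xi=0$, the relation $df\wedge\Xi=0$ becomes $\sum s^ndf_n\wedge\Xi=0$, which proves the assertion.

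Applied to $DR=X_Rs$, this shows that $Db_{-1}$ and $Db_0$ belong to $\mathcal F$. The coefficient of $s^{-2}$ in $X_R(Db_{-1})$ is $b_{-1}D^2b_{-1}$. Hence the function $\Theta$ of (\ref{Theta}) belongs to $\mathcal F$ as well. Now:
\begin{itemize}
\item $\Theta$ is a nonconstant function of $u_3/u_2$.
\item $Db_0=-(u_1+u_2)/m+(2/m)L[(u_1+u_2)/m]$ depends only on $u_1,u_2,u_3$. Its $u_1$-derivative is $(u_2+u_3)^2/m^3\not\equiv0$.
\item $Db_{-1}=4\ell^3q/(Wm^3)$ depends nontrivially on $\ell$.
\end{itemize}
These three functions on $\Sigma$ are independent. Together with $s$ they give rank at least four.

Consider next the vector fields
\[
T=\sum_j\partial_{t_j}\,,\qquad Z=\sum_j(6E_j\partial_{E_j}-5t_j\partial_{t_j})\,.
\]
The flow of $T$ preserves $P$, $R$ and $\omega$, while the flow of $Z$ multiplies all three by the same factor. So $T$ and $Z$ commute with $X_P$ and $X_R$. They are tangent to $\Sigma$, and hence annihilate $s$ and all of $\mathcal M$. The phase space has dimension six. At a generic point of $U$, the common kernel of the differentials of $\mathcal M$ is therefore exactly the plane spanned by $T$ and $Z$. By Lemma 3 this plane must be isotropic. But $\omega(Z,T)=6\sum E_j\not\equiv0$. This contradiction completes the proof of Theorem 1. \qed

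\subsection{Proof of Theorem 2}

Uniqueness of $a$ is immediate. For $d=3$, (\ref{cond}) makes $a$ proportional to $g^2$. For $d=2$, it makes $g$ constant, so that $w_1\not\equiv w_2$. The difference of the two third-order equations then shows that $(w_1-w_2)a^2$ is constant.

Let $F\ne0$ be a rational invariant. As in the classical argument of Bruns \cite{Bruns}, we begin with its leading homogeneous part
\[
F^0(t,z)=\lim_{\varepsilon\to0}\varepsilon^nF(t,z/\varepsilon)\not\equiv0\,,
\]
where the integer $n$ is the degree of $F$. By (\ref{scaled}), $F^0$ is an invariant of the linear problem. Choose $t_*$ generically and put $f=F^0(t_*,\cdot)$. Away from a proper analytic subset, the convergence at $t=t_*$ is locally uniform. Lemma 1 therefore gives $\{f,R_j\}=0$, that is,
\begin{equation}\label{fR}
\sum_k\frac{f_{t_k}}{E_k}+2\sum_kf_{E_k}\,\partial_k\log r_j=0\,,\qquad j=1,\dots,d\,,
\end{equation}
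where $\partial_k=\partial/\partial t_k$. Moreover, $f$ is homogeneous of degree $n/2$ in $E$.

\medskip\noindent{\it Step 1: the direction of $\nabla_Ef$ depends only on $t_1,\dots,t_d$.} Put $h=\log(r_2/r_1)$, $h_k=\partial_kh$ and $h_{kl}=\partial_k\partial_lh$. Subtracting two of the equations (\ref{fR}) gives
\begin{equation}\label{lin1}
\sum_kh_kf_{E_k}=0 \,.
\end{equation}
For $d=2$, the ratio $r_2/r_1$ equals $-1$ on the diagonal, and by (\ref{sum}) it is not identically $-1$. So $h$ is not constant and (\ref{lin1}) fixes the direction.

For $d=3$, (\ref{lin1}) says that $f(t,E+\xi\nabla h)=f(t,E)$ for small $\xi$. Differentiate this identity, and insert the result into (\ref{fR}) with $j=1$ at the point $(t,E+\xi\nabla h)$. We obtain
\[
\sum_k\frac{f_{t_k}-\xi\sum_lh_{kl}f_{E_l}}{E_k+\xi h_k}+2\sum_kf_{E_k}\,\partial_k\log r_1=0\,,
\]
with all derivatives of $f$ taken at $(t,E)$. This is an identity of rational functions of $\xi$. Letting $\xi\to\infty$ gives
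\begin{equation}\label{lin2}
-\sum_{k,l}\frac{h_{kl}}{h_k}f_{E_l}+2\sum_kf_{E_k}\,\partial_k\log r_1=0\,,
\end{equation}
provided that no $h_k$ vanishes.

To check this proviso and the independence of (\ref{lin1}) and (\ref{lin2}), replace $t_j$ by $t_0+\lambda t_j$ and let $\lambda\to0$. After normalization, $r_1$ becomes $1/[(t_1-t_2)(t_1-t_3)]$ and $h$ becomes $\log[(t_1-t_3)/(t_3-t_2)]$. All three $h_k$ are then nonzero. By Euler's identity, substituting $t_k$ for $f_{E_k}$ gives $0$ in (\ref{lin1}) and $3-4=-1$ in (\ref{lin2}). The two linear conditions are thus independent in the limit, and hence on an open set of $(t_1,t_2,t_3)$.

\medskip\noindent{\it Step 2: the leading part.} On an open set, $\nabla_Ef$ is now parallel to a nonzero vector $B(t_1,\dots,t_d)$. If $n=0$, Euler's identity gives $\nabla_Ef=0$, and then (\ref{fR}) shows that $f$ is constant. If $n\ne0$, it gives $\nabla_E\log f=(n/2)B/(B\cdot E)$. Hence locally
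\[
f=I^{n/2}\,,\qquad I=\sum_ka_k(t_1,\dots,t_d)\,E_k \,.
\]
The function $I$ also satisfies (\ref{fR}). The coefficients of $E_l/E_k$ with $k\ne l$ show that $a_l$ depends only on $t_l$. What remains is
\begin{equation}\label{ak}
\sum_k\bigl[\dot a_k(t_k)+2a_k(t_k)\,\partial_k\log r_j\bigr]=0\,,\qquad j=1,\dots,d\,.
\end{equation}
With the other variables fixed, this is a linear differential equation for $a_k$, with finitely many singular points in $\Delta'$. We can therefore continue all the $a_k$ to a common small disc, and (\ref{ak}) persists.

The residue of (\ref{ak}) at $t_k=t_j$ shows that the $a_k$ are all equal to one function $a\not\equiv0$. By (\ref{R}), equation (\ref{ak}) then becomes
\begin{equation}\label{G}
\Bigl[(2-d)\dot a+2a\frac{\dot g}{g}\Bigr](t_j)+\sum_{k\ne j}G_k(t_j,t_k)=0\,,
\end{equation}
where
\[
G_k(t,t')=\dot a(t)+\dot a(t')-2\bigl[a(t)\partial_t+a(t')\partial_{t'}\bigr]\log S_k(t,t')\,.
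\]
Expansion about the midpoint with the help of (\ref{S}) yields
\[
G_k(t,t')=\frac{(t-t')^2}{6}\,(\dddot a+4w_k\dot a+2\dot w_ka)\Bigl(\frac{t+t'}2\Bigr)+O\bigl((t-t')^4\bigr).
\]
Setting all times equal in (\ref{G}) gives the last equation of (\ref{cond}). Setting all but $t_k$ equal then gives $G_k\equiv0$, and hence the third-order equations. These are linear, so $a$ extends to the original disc and solves (\ref{cond}) there.

The leading part $J_a^0$ of $J_a$ is a sum of quadratic invariants, one for each linear oscillator. Evaluating the $k$th of them at time $t_k$ shows that $J_a^0=\sum a(t_k)E_k=I$. Thus $(F^0)^2$ is a constant multiple of $(J_a^0)^n$. For generic $t$, the quadratic form $J_a^0$ has rank at least two and so has no repeated factor. Since $F^0$ is rational, $n$ is even.

\medskip\noindent{\it Step 3: lower orders.} Suppose that (\ref{cond}) has no nonzero solution. Then every nonzero rational invariant has degree zero and a constant leading part. Subtracting this constant from $F$ leaves an invariant that cannot have negative degree, so it vanishes.

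Suppose instead that $a$ exists. Subtracting a constant multiple of $J_a^{n/2}$ from $F$ gives zero or a rational invariant of lower degree, and the procedure can be repeated. Each subtraction leaves $d_zF\wedge d_zJ_a$ unchanged. The coefficients of this form are rational functions of $z$ whose degree is below any given bound, so they vanish. This proves Theorem 2. \qed

\section{Examples}

\subsection{Constant Frequencies}

For static parameters, $a=1$ solves (\ref{cond}) and $J_a=H$. By Section 4, the energy generates all time-independent invariants unless $d=2$ and $w_1=w_2$. This covers spherical and axially symmetric traps, resonant and nonresonant frequency ratios, and free expansion in three dimensions. In particular, the potential $1/(\alpha_1\alpha_2\alpha_3)$ has no meromorphic first integral independent of the energy.

\subsection{Algebraically Decaying Frequencies}

Let
\[
\omega_j=\frac{\Omega_j}{1+t^2}\,,
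\]
with constants $\Omega_j>0$. This is an anisotropic version of an example in \cite{Haas}. The function $a=1+t^2$ solves the third-order equations in (\ref{cond}) for all $\Omega_j$.

For $d=2$ and constant $g$, the system is completely integrable when $\Omega_1=\Omega_2$. Otherwise every algebraic invariant depends on
\[
J_a=(1+t^2)H-t\sum_j\alpha_jp_j+\frac12\sum_j\alpha_j^2 \,.
\]
For $d=3$ and constant $g$, no nonconstant algebraic invariant exists. The invariant $J_a$ is recovered if the coupling is varied as $g=g_0(1+t^2)^{1/2}$, but the system is still not completely integrable.

\subsection{Modulated Coupling}

Let $d=2$ and $g=g_0+g_1\sin\nu t$ with $g_1\nu\ne0$. The last equation of (\ref{cond}) forces $a=0$. Whatever the trap, there is no nonconstant algebraic invariant, and no pair of independent meromorphic invariants in involution. No choice of the frequencies can compensate for the modulation.

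\section{Conclusion}

Condition (\ref{erm}) is necessary and sufficient for complete integrability of the width equations in two and three dimensions. Outside this case, a nonconstant algebraic invariant exists exactly for the protocols (\ref{pin}), and it is unique up to functional dependence. The Ermakov system of \cite{Haas} is thus the only integrable member of the family, and in three dimensions no conserved meromorphic function of the widths and their velocities can replace $K$ as a criterion for collapse.

The results concern the reduced system (\ref{sys}) and invariants that are single valued on the complex phase space. They do not exclude invariants that are merely smooth on the real phase space, or regular motion on invariant tori. A proof of the real chaotic motion seen numerically in \cite{KSS,Sal} is a natural next problem.

\begin{thebibliography}{99}
\bibitem{PG} V. M. P\'erez-Garc\'{\i}a, H. Michinel, J. I. Cirac, M. Lewenstein and P. Zoller, Phys. Rev. A {\bf 56}, 1424 (1997).
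\bibitem{CD} Y. Castin and R. Dum, Phys. Rev. Lett. {\bf 77}, 5315 (1996).
\bibitem{KSS} Yu. Kagan, E. L. Surkov and G. V. Shlyapnikov, Phys. Rev. A {\bf 54}, R1753 (1996); {\bf 55}, R18 (1997).
\bibitem{Haas} F. Haas, Phys. Rev. A {\bf 65}, 033603 (2002); arXiv:cond-mat/0211353.
\bibitem{PR} L. P. Pitaevskii and A. Rosch, Phys. Rev. A {\bf 55}, R853 (1997).
\bibitem{Gon} A. M. Goncharenko, Yu. A. Logvin, A. M. Samson, P. S. Shapovalov and S. I. Turovets, Phys. Lett. A {\bf 160}, 138 (1991).
\bibitem{Des} A. S. Desyatnikov, D. Buccoliero, M. R. Dennis and Yu. S. Kivshar, Phys. Rev. Lett. {\bf 104}, 053902 (2010).
\bibitem{RMA} C. Rogers, B. Malomed and H. An, Stud. Appl. Math. {\bf 129}, 389 (2012).
\bibitem{LL} H. R. Lewis and P. G. L. Leach, J. Math. Phys. {\bf 23}, 2371 (1982).
\bibitem{DJC} S. Deffner, C. Jarzynski and A. del Campo, Phys. Rev. X {\bf 4}, 021013 (2014).
\bibitem{Sal} L. Salasnich, {\it Resonances and chaos in the collective oscillations of a trapped Bose condensate}, arXiv:cond-mat/0001087.
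\bibitem{Zig} S. L. Ziglin, Funct. Anal. Appl. {\bf 16}, 181 (1982).
\bibitem{MR} J. J. Morales-Ruiz and J.-P. Ramis, Methods Appl. Anal. {\bf 8}, 33 and 113 (2001).
\bibitem{Koz} V. V. Kozlov, {\it Symmetries, Topology and Resonances in Hamiltonian Mechanics} (Springer, Berlin, 1996).
\bibitem{Yag} K. Yagasaki, {\it Nonintegrability of nearly integrable dynamical systems near resonant periodic orbits}, arXiv:2106.04930.
\bibitem{Fur} H. Furstenberg, Trans. Amer. Math. Soc. {\bf 108}, 377 (1963).
\bibitem{Bruns} H. Bruns, Acta Math. {\bf 11}, 25 (1887).
\end{thebibliography}
\end{document}
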